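\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\gen}{\operatorname{gen}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\af}{{\mathbb A}_f}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\e}{\varepsilon}
\newcommand{\les}{\lessapprox}
\newcommand{\ges}{\gtrapprox}

\begin{document}

\title[Ternary quadratic forms determined by squares]{The number of representations of squares determines almost all integral ternary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

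\begin{abstract}
By a theorem of Schiemann, a positive definite ternary quadratic form $f$ is determined by its representation numbers $r(n,f)$. We prove that the numbers $r(n^2,f)$ suffice for almost all integral forms. They determine the lattice generated by the vectors of square norm for all but $O(X^{2-\delta})$ of the $X^{2+o(1)}$ classes of discriminant at most $X$ that represent a nonzero square. For every square free $N$, they determine $f$ itself, among all integral ternary forms, for all but $O(N^{1-\delta})$ of the $N^{1+o(1)}$ classes of discriminant $N$. We also construct $\gg X^{3/2}$ exceptional classes.
\end{abstract}

\maketitle

\section{Introduction}

Let
$$
f(x_1,x_2,x_3)=\sum_{1\le i\le j\le 3}a_{ij}x_ix_j\qquad(a_{ij}\in\z)
$$
be a positive definite integral ternary quadratic form. Its discriminant $df$ is half of the determinant of its Hessian matrix, and $r(n,f)$ is the number of integer solutions of $f(x_1,x_2,x_3)=n$. Schiemann \cite{s} proved that the sequence $r(1,f),r(2,f),\dots$ determines $f$ up to isometry. One may ask how much of this sequence is needed. The most classical of its thin subsequences is the one indexed by the squares.

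Kim and Oh \cite{ko1} observed that Schiemann's theorem fails for squares. While settling a conjecture of Cooper and Lam \cite{cl}, they found genera of class number two which are {\it indistinguishable by squares}, in the sense that each $r(n^2,f)$ is constant on the genus. Further examples and finiteness theorems were given in \cite{ko2} and \cite{ko3}. For instance, the non-isometric forms
$$
x^2+2y^2+4z^2+2yz+zx\quad\text{and}\quad x^2+2y^2+4z^2+yz+zx+xy
$$
represent every square equally often. These results leave open whether a typical form has such a partner. The proof of Schiemann's theorem, like the related results on quaternion orders in \cite{cg} and \cite{gl}, reads off a reduced form from the first few represented integers, and squares do not give access to these. Indeed, if $df=N$ is square free, then the minimum of $f$ is $O(N^{1/3})$, whereas the Minkowski--Siegel formula shows that almost all forms in the genus represent no nonzero square below $N^{1/2-\e}$.

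In this article, we prove that the analogue of Schiemann's theorem for squares holds for almost all forms. There is one obvious limitation. Let $L$ be the lattice corresponding to $f$, and let $L^{\square}$ be the sublattice generated by the vectors of square norm. Since $r(n^2,L)=r(n^2,L^{\square})$, only $L^{\square}$ can be recovered. We write $L\sim L'$ if $r(n^2,L)=r(n^2,L')$ for all $n$. We call $L$ {\it determined by squares} if $L\sim L'$ implies $L^{\square}\simeq (L')^{\square}$, where $L'$ ranges over all integral ternary lattices, of any genus and any discriminant. There are $X^{2+o(1)}$ classes of discriminant at most $X$ which represent a nonzero square. If $\mathcal E(X)$ is the number of those that are not determined by squares, then we show that
\begin{equation}\label{main}
X^{3/2}\ll\mathcal E(X)\ll X^{2-\delta}
\end{equation}
for large $X$, with an absolute constant $\delta>0$. For square free discriminants we have $L^{\square}=L$, and no averaging over the discriminant is needed: {\it for every square free $N$, all but $O(N^{1-\delta})$ of the $N^{1+o(1)}$ classes of discriminant $N$ are determined up to isometry by the numbers $r(n^2,f)$}. These statements are Theorem \ref{thm-main} and Example \ref{family}. They are unconditional, but the implied constants in the upper bounds are ineffective.

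The proof has three steps. In Sections 2 and 3 we show that the numbers $r(n^2,L)$ determine the values at $L$ of many Hecke eigenfunctions. Here we compare the norm of a sparse torus orbit with Waldspurger's formula, in the manner of Michel and Venkatesh \cite{mv}. In Section 4 we show that a partial bijection between quaternion ideal classes cannot approximately preserve Eichler's Anzahlmatrices, unless it sends some class to a nearby one. This uses a spectral gap, in the spirit of \cite{emmv}, and a quantitative form of the idea behind Wolpert's theorem \cite{wo} on generic flat tori. Exact automorphisms of such matrices were studied in \cite{ma}. In Section 5 we deduce that the eigenfunctions separate almost all classes, by adapting the averaging argument of quantum ergodicity on graphs from \cite{al} and \cite{bll}. For earlier work on the values of these eigenfunctions, see \cite{mw} and \cite{ne}.

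Unless another rank is specified, a lattice is a positive definite $\z$-lattice $L$ of rank three with $Q(L)\subset\z$, not necessarily primitive. We write $B$ for the bilinear form with $B(x,x)=Q(x)$, so that the discriminant is $dL=4\det(B(x_i,x_j))$ for a basis $\{x_i\}$. The weighted average of $r(n,L')$ over the classes in the genus of $L$ is denoted by $r(n,\gen(L))$. The ring of finite adeles is $\af$, and $\widehat L=L\otimes\widehat\z$. The letter $\e$ stands for an arbitrarily small positive number, on which implied constants may depend. We follow \cite{ki} and \cite{om} for quadratic forms, and \cite{v} for quaternion orders.

\section{Ternary lattices with the same representations of squares}

In this section, we describe what two lattices with $L\sim L'$ have in common.

Let $V$ be a positive definite ternary space over $\q$. Let $m$ be the square free integer in the square class of its determinant, and let $\chi$ be the quadratic character of $\q(\sqrt{-m})$. There is a unique definite quaternion algebra $D$ such that $V$ is the space $D^0$ of pure quaternions with $Q=\nrd/m$. The group $G=D^\times/\q^\times=SO(V)$ acts by conjugation, and $V$ represents $1$ if and only if $\q(\sqrt{-m})$ embeds in $D$. Let $N=mb$ be the product of the primes which divide $m$ or ramify in $D$. We fix an Eichler order $\oo$ of reduced discriminant $N$ and put
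\begin{equation}\label{Lambda}
\Lambda=\{v\in\oo\cap D^0: m\mid\nrd(v)\}.
\end{equation}
A check at each prime shows that $\Lambda$ is a maximal lattice with $d\Lambda=mb^2$. The stabilizer of $\Lambda_p$ in $G(\q_p)$ is the normalizer of $\oo_p$. It contains the image of $\oo_p^\times$ with index $2$ if $p\mid N$, and with index $1$ otherwise. Since the maximal lattices form one genus, every lattice on $V$ has the form $L=gM$ with $g\in G(\af)$ and $M\subset\Lambda$. If we put $i(L)=[\Lambda:M]$, then
\begin{equation}\label{disc}
dL=mb^2i(L)^2.
\end{equation}

Let $\Omega=G(\q)\backslash G(\af)$, with invariant probability measure $\mu$. The space of locally constant functions on $\Omega$ is a direct sum of pairwise non-isomorphic irreducible representations $\pi$ of $G(\af)$, and we write $e^\pi$ for the component of a function $e$ in $\pi$. Each $\pi$ is either spanned by a character $\psi\circ\nrd$ with $\psi^2=1$, or corresponds to a newform of weight $2$ and trivial character \cite{jl}. In the latter case we call $\pi$ {\it cuspidal}, and then all its local components are tempered. At a prime $q$ where $\pi$ is unramified, the $q$-neighbor operator $T_q$ has the eigenvalue $\psi(q)(q+1)$ in the first case and $\sqrt q\,\lambda_\pi(q)$ in the second, where $|\lambda_\pi(q)|\le2$. For a lattice $L$ on $V$ we define
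$$
e_{L,n}(g)=r(n^2,gL)\qquad(g\in\Omega).
$$
The mean of this function is $r(n^2,\gen(L))$.

\begin{lem}\label{siegel}
Assume that $V$ represents $1$. For any lattice $L$ on $V$ and any $n\ge1$,
$$
r(n^2,\gen(L))\ll n^3(dL)^{-1/2}(n\,dL)^\e\quad\text{and}\quad r(1,\gen(\Lambda))\gg (d\Lambda)^{-1/2}N^{-\e}.
$$
\end{lem}

\begin{proof}
Let $\alpha_p(t,L)$ be the density at $t$ of the image under $Q$ of the Haar probability measure on $L_p$. The Minkowski--Siegel formula is
\begin{equation}\label{MS}
r(t,\gen(L))=4\pi\sqrt{t/dL}\,\prod_p\alpha_p(t,L).
\end{equation}
If $p\nmid 2n\,dL$, then $\alpha_p(n^2,L)=1+\chi(p)/p$. Moreover, $m^{-\e}\ll L(1,\chi)\ll m^\e$ by Siegel's theorem. For every $p$, the density $\alpha_p(\cdot,L)$ is constant on the set $t(\z_p^\times)^2$, which has measure at least $|t|_p/8$. Hence $\alpha_p(t,L)\le8|t|_p^{-1}$, and this gives the first bound. The maximal lattice $\Lambda_p$ represents $1$, so $\alpha_p(1,\Lambda)\gg1$ uniformly in $p$ by Hensel's lemma. This gives the second bound.
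\end{proof}

\begin{lem}\label{same}
Assume that $L\sim L'$ and that $L$ represents a nonzero square.
\begin{itemize}
\item[(i)] The spaces $\q L$ and $\q L'$ are isometric, and $i(L')\ll i(L)^4N^\e$.
\item[(ii)] If $L=gM$ and $L'=g'M'$ for lattices $M,M'$ on $V$ and $g,g'\in G(\af)$, then $e_{M,n}^\pi(g)=e_{M',n}^\pi(g')$ for all $n$ and all $\pi$.
\end{itemize}
\end{lem}

\begin{proof}
For a prime $q\nmid 2n\,dL$, Eichler's commutation relation (see \cite{an}) gives $T_qe_{L,n}=e_{L,qn}+\chi(q)e_{L,n}$. Evaluating at the identity, we obtain
\begin{equation}\label{hecke}
r(q^2n^2,L)=\sum_\psi c_\psi\psi(q)(q+1)+\sum_{\pi\text{ cuspidal}}c_\pi\sqrt q\,\lambda_\pi(q)-\chi(q)r(n^2,L).
\end{equation}
The sums are finite, and their coefficients are the values at the identity of the components of $e_{L,n}$. In particular, $c_1=r(n^2,\gen(L))$. The functions $\psi(q)$, $q\psi(q)$ and $\sqrt q\,\lambda_\pi(q)$ of $q$ are the Frobenius traces of pairwise non-isomorphic irreducible Galois representations \cite{ri}. By the Chebotarev density theorem, they are linearly independent on any cofinite set of primes. Comparing \eqref{hecke} for $L$ and $L'$, we see that the coefficients $c_\psi$ agree, that the coefficients of each newform agree, and that the two characters $\chi$ agree. Since $e_{gM,n}$ is the right translate of $e_{M,n}$ by $g$, this proves (ii). It also shows that $m$ and all the averages $r(n^2,\gen(\cdot))$ are the same for $L$ and $L'$.

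Fix $n$ with $r(n^2,L)>0$ and a prime $p$. If $\q_pL$ is anisotropic, then $r(p^{2k}n^2,\gen(L))$ is constant for large $k$, because the sphere $Q=1$ in $\q_pL$ is compact. If $\q_pL$ is isotropic, then $\alpha_p(p^{2k}n^2,L)$ is bounded away from zero, and this sequence tends to infinity by \eqref{MS}. Hence the two quaternion algebras ramify at the same primes, and $\q L\simeq\q L'$.

Finally, put $i=i(L)$. Then
$$
r(i^2,\gen(L'))=r(i^2,\gen(L))\ge r(1,\gen(\Lambda)).
$$
The bound for $i(L')$ follows from Lemma \ref{siegel} and $dL'=i(L')^2d\Lambda$.
\end{proof}

\begin{lem}\label{span}
Assume that, for each prime $p$ with $p^2\mid dL$, the lattice $L_p$ is generated by vectors whose norms are nonzero squares. Then $L^{\square}=L$.
\end{lem}

\begin{proof}
We first show that the same local property holds when $p^2\nmid dL$. In this case, $L/pL$ is the orthogonal sum of a regular plane and a line. Consider the vectors of $L/pL$ outside the radical of $2B$ whose norms are squares in $\mathbb F_p$, zero included. By Hensel's lemma they lift to vectors of nonzero square norm. If one of them is isotropic, then $L/pL$ splits off a hyperbolic plane, and the isotropic ones span $L/pL$. Otherwise the plane is the norm form of $\mathbb F_{p^2}$ and $Q$ vanishes on the line, so the vectors of norm $1$ span $L/pL$.

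By the Hasse--Minkowski theorem, the sphere $Q=1$ now has a rational point. Hence its rational points are dense in its $p$-adic points. Let $w\in L_p$ satisfy $Q(w)=t^2\ne0$. Choose a rational point $v$ near $w/t$, and an integer $n$ which is $p$-adically near $t$ and clears the denominators of $v$ at the other primes. Then $nv\in L^{\square}$ is near $w$. Therefore $(L^{\square})_p=L_p$ for all $p$.
\end{proof}

\section{Cuspidal components of the number of representations of squares}

In this section, we show that the functions $e_{L,n}$ and their differences have many nonzero components. From here to the end of the proof of Theorem \ref{thm-space}, we assume that $V$ represents $1$ and that $N$ is sufficiently large.

Let $Y=\Omega/\widehat\oo^\times$ be the set of right ideal classes of $\oo$. For $x\in Y$, let $2w_x\le24$ be the number of units in its left order. Eichler's mass and class number formulas give
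\begin{equation}\label{mass}
\mathfrak m:=\sum_{x\in Y}w_x^{-1}=N^{1+o(1)}\quad\text{and}\quad |\{x\in Y:w_x>1\}|\ll N^\e.
\end{equation}
The map $g\mapsto g\Lambda$ from $Y$ onto the set of classes of maximal lattices has fibers of size $O(N^\e)$.

Let $a$ be a positive multiple of $4b$ with $a\le N^{c_0}$, where $c_0>0$ is a sufficiently small absolute constant. We write
$$
X_1\les X_2\quad\text{if}\quad X_1\ll a^CN^\e X_2\ \text{ for some absolute constant $C$}.
$$
Thus $N\les m$. Let $U=\prod_pU_p$ be the subgroup of the image of $\widehat\oo^\times$ in $G(\af)$ which acts trivially on $a^{-1}\Lambda/a\Lambda$. Its index is at most $a^{18}$. Put $Y_a=\Omega/U$. Since $4\mid a$, Minkowski's lemma shows that $G(\q)$ acts freely on $G(\af)/U$. Hence $\mu$ is the uniform measure on $Y_a$, and $N\les|Y_a|\les N$.

The $U$-invariant characters $\psi\circ\nrd$ are unramified outside $a$, so there are $\les1$ of them. Let $\mathcal F$ be the set of cuspidal $\pi$ with $\pi^U\ne0$. For $p\mid a$, the group $U_p$ contains the image of $1+pa^2\oo_p$. Hence each $\pi\in\mathcal F$ has conductor dividing $Na^8$, and $\dim\pi^U\les1$. The large sieve inequality \cite[Theorem 2]{di}, applied to each of these conductors, gives
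\begin{equation}\label{sieve}
\sum_{\pi\in\mathcal F}\Big|\sum_{n\le R}c_n\lambda_\pi(n)\Big|^2\les R^\e(N+R)\sum_{n\le R}|c_n|^2
\end{equation}
for arbitrary complex numbers $c_n$. Both $L(s,\pi)^2$ and $L(s,\pi\otimes\chi)$ have conductor $\les N^2$, so their approximate functional equations have length $\les N$. Therefore \eqref{sieve} has the standard consequences
\begin{equation}\label{moments}
\sum_{\pi\in\mathcal F}|L(\tfrac12,\pi)|^4\les N\quad\text{and}\quad\sum_{\pi\in\mathcal F}|L(\tfrac12,\pi\otimes\chi)|^2\les N.
\end{equation}

Let $S$ be the sphere $Q=1$ in $V$. For a locally constant function $\Phi$ of compact support on $V\otimes\af$, we put
$$
e_\Phi(g)=\sum_{v\in S(\q)}\Phi(g^{-1}v).
$$
If $\Phi$ is the characteristic function of $n^{-1}\widehat L$, then $e_\Phi=e_{L,n}$.

\begin{prop}\label{many}
Let $\Phi$ be an even function with values in $\{0,1,-1\}$ which is supported on $a^{-1}\widehat\Lambda$ and is constant on the cosets of $a\widehat\Lambda$. If $\Phi$ is not identically zero on $S(\af)$, then
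$$
|\{\pi\in\mathcal F:e_\Phi^\pi\ne0\}|\ges N.
$$
\end{prop}

\begin{proof}
Norms in this proof are taken in $L^2(\Omega,\mu)$. Fix $v_0\in S(\q)$ and let $G_0$ be its stabilizer, which is the torus $\q(\sqrt{-m})^\times/\q^\times$. By Witt's theorem and unfolding, there is an invariant measure $\nu$ on $S(\af)=G_0(\af)\backslash G(\af)$ such that
\begin{equation}\label{unfold}
\int_\Omega e_\Phi\,\phi\,d\mu=\int_{G_0(\af)\backslash G(\af)}\Phi(g^{-1}v_0)\int_{G_0(\q)\backslash G_0(\af)}\phi(tg)\,dt\,d\nu(g)
\end{equation}
for all $\Phi$ and all locally constant $\phi$, where $dt$ is the Haar probability measure.

The measure $\nu$ is proportional to the product of the local measures $\nu_p=dv/dQ$, normalized by $\nu_p(S(\q_p)\cap\Lambda_p)=\alpha_p(1,\Lambda)\le8$. Let $p\mid a$ and $w\in S(\q_p)\cap a^{-1}\Lambda_p$. Every vector of $w+4a^3\Lambda_p$ is a unit multiple of a vector of $S(\q_p)\cap(w+a\Lambda_p)$, so the latter set has measure at least $|a|_p^{12}$. Hence
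$$
r(1,\gen(\Lambda))\les\int|\Phi|\,d\nu\le r(a^2,\gen(\Lambda)),
$$
and Lemma \ref{siegel} gives
\begin{equation}\label{L1}
N^{-1/2}\les\int|\Phi|\,d\nu=\int_\Omega e_{|\Phi|}\,d\mu\les N^{-1/2}.
\end{equation}

We have $|e_\Phi(g)|=e_{|\Phi|}(g)$ unless $g\Lambda$ contains two independent vectors of norm $a^2$. In that case, five coefficients of a reduced form for $g\Lambda$ are $O(a^2)$, and the sixth is determined by the discriminant. The set of such $g$ therefore has measure $\les N^{-1}$, while $e_{|\Phi|}\ll a^3$ everywhere. Since $e_\Phi$ takes integer values and $c_0$ is small, we obtain $\|e_\Phi\|^2\ge\int|e_\Phi|\,d\mu\ges N^{-1/2}$. By \eqref{L1}, the characters contribute $\les N^{-1}$ to $\|e_\Phi\|^2$. Therefore
\begin{equation}\label{lower}
\sum_{\pi\in\mathcal F}\|e_\Phi^\pi\|^2\ges N^{-1/2}.
\end{equation}

Now let $\pi\in\mathcal F$, and let $\phi=\otimes\phi_p\in\pi$ be a tensor product of unit vectors. Waldspurger's formula (\cite[Proposition 7]{wa}; see also \cite{cst}) has the form
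$$
\Big|\int\phi(t)\,dt\Big|^2=\frac{c}{\sqrt m}\cdot\frac{L(\frac12,\pi)L(\frac12,\pi\otimes\chi)}{L(1,\operatorname{Ad}\pi)L(1,\chi)^2}\prod_pc_p\int_{G_0(\q_p)}\langle\pi_p(t)\phi_p,\phi_p\rangle\,dt.
$$
Here the local measures give mass one to the maximal compact subgroups, and $c$ and $c_p$ are bounded by an absolute constant. The factor at $p$ is $1$ if $p\nmid2N$ and $\phi_p$ is fixed by the units of a maximal order containing $v_0$.

We apply this to the right translates, by elements $g$ with $g^{-1}v_0\in a^{-1}\widehat\Lambda$, of an orthonormal basis of $\pi^U$ consisting of pure tensors. The factors at $p\nmid aN$ are $1$. If $p$ does not split in $\q(\sqrt{-m})$, then $G_0(\q_p)$ is compact and the local integral is at most $1$. This covers all $p\mid N$. If $p\mid a$ splits, then $\phi_p$ is fixed by a subgroup of index at most $|a|_p^{-18}$ in the stabilizer of a vertex of the Bruhat--Tits tree. An element $t\in G_0(\q_p)\simeq\q_p^\times$ of valuation $j$ moves every vertex a distance at least $|j|$. The bound for tempered matrix coefficients in \cite{chh} thus gives $|\langle\pi_p(t)\phi_p,\phi_p\rangle|\ll|a|_p^{-18}2^{-|j|/4}$, so the local integral is $O(|a|_p^{-18})$.

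Finally, $L(1,\operatorname{Ad}\pi)L(1,\chi)^2\ges1$ by \cite{hl} and Siegel's theorem. From \eqref{unfold} and \eqref{L1} we conclude that
$$
\|e_\Phi^\pi\|^2\les N^{-3/2}|L(\tfrac12,\pi)L(\tfrac12,\pi\otimes\chi)|.
$$
If $J$ is the number of nonzero cuspidal components, then \eqref{lower}, \eqref{moments} and H\"older's inequality give $N^{-1/2}\les N^{-3/2}J^{1/4}N^{1/4}N^{1/2}$. Hence $J\ges N$.
\end{proof}

\section{Common values of quaternary lattices}

In this section, we prove a rigidity property of the Anzahlmatrices of $\oo$. The integer $a$ plays no role here.

For $g,h\in(D\otimes\af)^\times$, let $\oo_g=D\cap g\widehat\oo g^{-1}$ and
$$
H(g,h)=D\cap g\widehat\oo h^{-1}.
$$
This quaternary lattice has left order $\oo_g$ and right order $\oo_h$. We equip $H=H(g,h)$ with the positive multiple $Q_H$ of $\nrd$ which is integral and primitive on it. Then $H$ has covolume $N/4$. Its isometry class depends only on the classes $x,y\in Y$ of $g,h$, and is denoted by $H(x,y)$. The Anzahlmatrix, or Brandt matrix, is
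$$
A_n(x,y)=\frac{r(n,H(x,y))}{2w_y}.
$$
Its entries are integers, and $w_yA_n(x,y)=w_xA_n(y,x)$. Its row sums count the invertible right ideals of norm $n$. They are $O(n^{1+\e})$, and they equal the divisor sum $\sigma(n)$ if $(n,N)=1$.

\begin{lem}\label{trace}
Let $n,n'\le N$ be square free and prime to $N$. Then
$$
\sum_{x,y\in Y}A_n(x,y)(A_n(x,y)-1)\ll n^2N^\e.
$$
If $n\ne n'$, then $\sum_{x,y}A_n(x,y)A_{n'}(x,y)\ll nn'N^\e$.
\end{lem}

\begin{proof}
Let $(k,N)=1$. Eichler's trace formula (see \cite[Chapter 41]{v}) and the trivial bound for class numbers give $\tr A_k=\mathfrak m+O(k(kN)^\e)$ if $k$ is a square, and $\tr A_k\ll k(kN)^\e$ otherwise. We also have $A_nA_{n'}=\sum_{d\mid(n,n')}dA_{nn'/d^2}$. The second assertion follows, since its left hand side is at most $12\tr(A_nA_{n'})$. For $n=n'$, the pairs with $w_xw_y>1$ contribute $O(n^2N^\e)$ by \eqref{mass}. Hence
$$
\sum_{x,y}A_n(x,y)^2=\tr(A_n^2)+O(n^2N^\e)=\sigma(n)|Y|+O(n^2N^\e),
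$$
which is the first assertion.
\end{proof}

Let $\Sym^2H\subset H\otimes H$ be the group of rank $10$ generated by the tensors $u\otimes u$. We give it the Euclidean norm induced by $Q_H$, so that $\|u\otimes u\|=Q_H(u)$. The rule $u\otimes u\mapsto Q_H(u)$ defines a surjective linear map $\Sym^2H\to\z$. An element of its kernel is called a {\it relation} of $H$. Thus a relation is a linear dependence among the coefficients of $Q_H$.

\begin{lem}\label{generic}
The number of pairs $(x,y)\in Y^2$ such that $H(x,y)$ has a nonzero relation of norm at most $N^{1/2+1/40}$ is $O(N^{2-1/1400+\e})$.
\end{lem}

\begin{proof}
The relations of $H(g,h)$ span a real subspace $\mathcal W\subset\Sym^2(D\otimes\rr)$ of dimension $9$, which does not depend on $g,h$. The maps $u\mapsto\gamma u\gamma'^{-1}$, rescaled to preserve $\nrd$, define an orthogonal representation of $G(\rr)\times G(\rr)$ on $\mathcal W$. It is the tensor product of the two adjoint representations, so it is absolutely irreducible.

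Let $\mathcal R_t(g,h)\subset\mathcal W$ be the span of the relations of norm at most $tN^{1/2}$. Let $\rho_j(t)$ be the measure of the subset of $\Omega^2$ on which $\dim\mathcal R_t\ge j$. The group $\Sym^2H$ has covolume $\asymp N^5$, and the linear map defining the relations has norm $2$. Hence the group of relations also has covolume $\asymp N^5$. By Hadamard's inequality,
\begin{equation}\label{nine}
\rho_9(t)=0\quad\text{unless}\quad t\gg N^{1/18}.
\end{equation}

Choose a prime $\ell\nmid N$ with $\ell\asymp N^{1/700}$. Let $g',h'$ be $\ell$-neighbors of $g,h$; that is, they are obtained by right multiplication by elements of $\oo_\ell$ of reduced norm $\ell$. Then $H(g,h)$ and $H(g',h')$ carry the same multiple of $\nrd$, and $\ell H(g,h)\subset H(g',h')$. Therefore
\begin{equation}\label{incl}
\mathcal R_t(g,h)\subset\mathcal R_{\ell^2t}(g',h').
\end{equation}

Fix $j$ with $1\le j\le8$. If $\dim\mathcal R_t(g,h)=j$, let $F_t(g,h)$ be the traceless part of the orthogonal projection onto $\mathcal R_t(g,h)$, scaled to have Hilbert--Schmidt norm one. Otherwise let $F_t(g,h)=0$. Then $F_t$ is an automorphic form on $G\times G$ with values in the traceless endomorphisms of $\mathcal W$. By Schur's lemma, each irreducible constituent of this coefficient space is nontrivial on at least one factor $G(\rr)$. Forms on $G$ of nontrivial weight correspond to holomorphic cusp forms \cite{jl}. By Deligne's bound, the operator $\mathsf T$ that averages over the $(\ell+1)^2$ pairs of neighbors therefore has norm at most $2\ell^{-1/2}$ on our space of forms.

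By \eqref{incl}, the inner product $\langle F_t,\mathsf TF_{\ell^2t}\rangle$ is the probability that both spaces in \eqref{incl} have dimension $j$. This probability is at least $\rho_j(t)-\rho_{j+1}(t)-\rho_{j+1}(\ell^2t)$. Thus
$$
\rho_j(t)\le2\ell^{-1/2}+2\rho_{j+1}(\ell^2t).
$$
Iterating, we get $\rho_1(t)\ll\ell^{-1/2}+\rho_9(\ell^{16}t)$. For $t=N^{1/40}$ the last term vanishes by \eqref{nine}, since $16/700+1/40<1/18$. Each point of $Y^2$ has measure $\gg\mathfrak m^{-2}$, and the lemma follows.
\end{proof}

We now fix a number $\beta$ with $0<\beta\le1/1400$, to be specified in Section 5, and put
$$
W=N^\beta\quad\text{and}\quad Z=N^{1/4}W.
$$
We take $N$ large in terms of $\beta$. A pair $(x,y)\in Y^2$ is called {\it good} if $H(x,y)$ has minimum at least $(N/W)^{1/2}$ and has no nonzero relation of norm at most $N^{1/2+1/40}$. The bound for the row sums of $A_n$ and Lemma \ref{generic} show that
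\begin{equation}\label{bad}
|\{(x,y)\in Y^2:(x,y)\text{ is not good}\}|\ll N^{2+\e}W^{-1}.
\end{equation}

Two points $g,g'\in\Omega$ are called {\it close} if $g'\Lambda$ is isometric to a lattice lying between $kg\Lambda$ and $k^{-1}g\Lambda$ for some positive integer $k\le W^9$. This relation is symmetric and depends only on the images in $Y$. There are at most $k^{18}$ such lattices for each $k$. Hence a point of $Y$ is close to only $O(W^{171}N^\e)=O(N^{1/2})$ points of $Y$.

\begin{lem}\label{common}
Let $(x,y)$ and $(x',y')$ be good pairs such that $x'$ is close to neither $x$ nor $y$. Then only $O(W^{15/4})$ integers $n\le4Z^2$ are represented by both $H(x,y)$ and $H(x',y')$.
\end{lem}

\begin{proof}
Write $H=H(g,h)$ and $H'=H(g',h')$ for the two lattices. Let $\mathcal U$ be the set of $u\in H$ such that $Q_H(u)\le4Z^2$ and $Q_H(u)$ is represented by $H'$. For each $u\in\mathcal U$, choose $u'\in H'$ with $Q_{H'}(u')=Q_H(u)$. The lower bound for the minima shows that $u$ and $u'$ have coordinates $O(W^{5/4})$ in Minkowski reduced bases. If a nonzero polynomial of degree at most $4$ vanishes on $\mathcal U$, then $|\mathcal U|\ll W^{15/4}$ and we are done. Suppose that there is no such polynomial.

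Choose $u_1,\dots,u_r\in\mathcal U$ so that the tensors $u_j'\otimes u_j'$ form a basis of the span of all $u'\otimes u'$. Then $r\le10$. For each $u\in\mathcal U$, Cramer's rule gives integers $c\ne0,c_1,\dots,c_r$ of size $O(W^{25})$ such that
$$
c\,u'\otimes u'=\sum_jc_j\,u_j'\otimes u_j'.
$$
It follows that $c\,u\otimes u-\sum_jc_j\,u_j\otimes u_j$ is a relation of $H$ of norm $O(W^{27}N^{1/2})$. Since $27\beta<1/40$, it is zero. The tensors $u\otimes u$ span $\Sym^2D$, because no quadric contains $\mathcal U$. Hence $r=10$, and there is a linear automorphism $\Psi$ of $\Sym^2D$ with
$$
\Psi(u\otimes u)=u'\otimes u'\qquad\text{for all $u\in\mathcal U$}.
$$

The $2\times2$ minors of $\Psi(u\otimes u)$ are quartic forms in $u$ which vanish on $\mathcal U$, so they vanish identically. Thus $\Psi$ preserves the Veronese image of $\mathbb P^3$ and induces an automorphism of $\mathbb P^3$ over $\q$. This means that $\Psi$ is a rational multiple of $\Sym^2\tau$ for a linear automorphism $\tau$ of $D$. Evaluating at one nonzero $u\in\mathcal U$, we see that the multiplier is a square, so we may take it to be $1$. Then $\tau u=\pm u'$ for all $u\in\mathcal U$. Consequently $Q_{H'}\circ\tau=Q_H$ on $\mathcal U$, and hence on $D$.

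Four independent vectors of $\mathcal U$ generate a sublattice of $H$ of index $k\le(2Z)^4/(N/4)=64W^4$. Its image under $\tau$ has the same index in $H'$, so $k\tau H\subset H'$ and $kH'\subset\tau H$. As a similitude of $(D,\nrd)$, the map $\tau$ has the form $u\mapsto\gamma u\gamma'$ or $u\mapsto\gamma\bar u\gamma'$ with $\gamma,\gamma'\in D^\times$. Thus the left order $\oo''$ of $\tau H$ is $\oo_{\gamma g}$ or $\oo_{\gamma h}$. It satisfies $k^2\oo''\subset\oo_{g'}$ and $k^2\oo_{g'}\subset\oo''$. By \eqref{Lambda}, the same inclusions hold for the corresponding maximal ternary lattices. Since $k^2\le W^9$, the point $x'$ is close to $x$ or to $y$, contrary to the assumption.
\end{proof}

\begin{prop}\label{rigid}
Let $E\subset Y$, and let $s:E\to Y$ be an injection such that $sx$ is not close to $x$ for any $x\in E$. Let $\mathcal N$ be the set of square free integers $n\le4Z^2$ prime to $N$. Then
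$$
\sum_{n\in\mathcal N}\sum_{x,y\in E}A_n(x,y)A_n(sx,sy)\ll N^{1+\e}Z^4W^{-1/4}.
$$
\end{prop}

\begin{proof}
The asserted bound equals $N^{2+\e}W^{15/4}$. For positive integers $u,v$ we have $uv\le1+u(u-1)+v(v-1)$. By Lemma \ref{trace}, the sum is therefore at most
$$
\sum_{x,y\in E}c(x,y)+O(Z^6N^\e),
$$
where $c(x,y)$ is the number of $n\in\mathcal N$ represented by both $H(x,y)$ and $H(sx,sy)$. The last term is admissible, since $Z^6=N^{3/2}W^6$.

Let $\mathcal B$ be the set of $(x,y)\in E^2$ such that $(x,y)$ is not good, or $(sx,sy)$ is not good, or $sx$ is close to $y$. By Lemma \ref{common}, the pairs outside $\mathcal B$ contribute $O(N^{2+\e}W^{15/4})$. By \eqref{bad} and the bound for the number of close points, $|\mathcal B|\ll N^{2+\e}W^{-1}$. Lemma \ref{trace} also gives
$$
\sum_{x,y\in E}c(x,y)^2\le\sum_{x,y\in Y}\Big(\sum_{n\in\mathcal N}A_n(x,y)\Big)^2\ll N^\e(NZ^4+Z^8)\ll N^{2+\e}W^8.
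$$
By the Cauchy--Schwarz inequality, the pairs in $\mathcal B$ contribute $O(N^{2+\e}W^{7/2})$.
\end{proof}

\section{Ternary lattices determined by squares}

In this section, we prove \eqref{main}. We return to the notation of Section 3, but inner products on $Y_a$ are now taken with respect to the counting measure. The exponents $C$ implicit in $\les$ will not depend on $\beta$.

Let $\mathcal P$ be the set of primes in $(Z,2Z]$ not dividing $aN$, and put $P=|\mathcal P|\asymp Z/\log Z$. We call $\pi\in\mathcal F$ {\it typical} if $\sum_{\ell\in\mathcal P}\lambda_\pi(\ell)^2\ge P/2$, and if $\pi$ is not isomorphic to its twist by any nontrivial $U$-invariant character. Since $\lambda_\pi(\ell)^2=1+\lambda_\pi(\ell^2)$, inequality \eqref{sieve} shows that the first condition fails for $\les N/P$ representations. If the second condition fails, then the newform has complex multiplication, so none of its local components is a twist of the Steinberg representation. Its conductor then divides $a^8$. Hence only $\les N^{3/4}$ members of $\mathcal F$ are not typical. As $c_0$ is small, Proposition \ref{many} remains true if only typical $\pi$ are counted.

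\begin{lem}\label{variance}
Let $\Pi$ be a set of typical representations, and let $\phi_\pi,\phi'_\pi\in\pi^U$ be unit vectors for each $\pi\in\Pi$. Let $E\subset Y_a$.
\begin{itemize}
\item[(i)] We have
$$
\sum_{\pi\in\Pi}\Big(\sum_{x\in E}|\phi_\pi(x)|^2-\mu(E)\Big)^2\les N^{3/4}.
$$
\item[(ii)] Let $s:E\to Y_a$ be an injection such that $sx$ is never close to $x$. Assume that both $E$ and $sE$ map injectively to $Y$. Then
$$
\sum_{\pi\in\Pi}\Big|\sum_{x\in E}\phi'_\pi(sx)\overline{\phi_\pi(x)}\Big|^2\les NW^{-1/4}.
$$
\end{itemize}
\end{lem}

\begin{proof}
For square free $n$ prime to $aN$, let $C_n$ be the matrix of $\prod_{\ell\mid n}T_\ell$ on $Y_a$. It is symmetric with nonnegative integer entries. Summing a row of $C_n$ over a fiber of $Y_a\to Y$ gives the corresponding entry of $A_n$. In particular, for $n\le N$, Lemma \ref{trace} implies
\begin{equation}\label{loops}
\sum_{x,y\in Y_a}C_n(x,y)(C_n(x,y)-1)\les n^2.
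\end{equation}

Put $t_\ell=\ell^{-1/2}C_\ell$, and let $\Theta$ be a real matrix on $Y_a$ of operator norm at most $1$. Then $\langle t_\ell\Theta t_\ell\phi'_\pi,\phi_\pi\rangle=\lambda_\pi(\ell)^2\langle\Theta\phi'_\pi,\phi_\pi\rangle$. Both families of vectors are orthonormal, so
$$
\sum_{\pi\in\Pi}|\langle\Theta\phi'_\pi,\phi_\pi\rangle|^2\le\frac4{P^2}\Big\|\sum_{\ell\in\mathcal P}t_\ell\Theta t_\ell\Big\|_{\rm HS}^2.
$$
The eigenvalues of $t_\ell$ are $O(1)$, apart from $\les1$ eigenvalues of size $O(\sqrt Z)$. H\"older's inequality for Schatten norms gives $\|t_\ell\Theta t_\ell\|_{\rm HS}^2\le\tr t_\ell^4\les N$. Expanding the square, we obtain
\begin{equation}\label{HS}
\sum_{\pi\in\Pi}|\langle\Theta\phi'_\pi,\phi_\pi\rangle|^2\les N^{3/4}+Z^{-4}\sum_n|\tr(\Theta C_n\Theta^tC_n)|,
\end{equation}
where $n$ runs over the products of two distinct primes in $\mathcal P$.

For (i), let $u$ be the characteristic function of $E$ minus its projection to the span of the $U$-invariant characters. This projection is a conditional expectation, so $|u|\le1$. For typical $\pi$, the function $|\phi_\pi|^2$ is orthogonal to the nontrivial $U$-invariant characters. Hence
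$$
\langle u\phi_\pi,\phi_\pi\rangle=\sum_{x\in E}|\phi_\pi(x)|^2-\mu(E).
$$
Let $\Theta$ be multiplication by $u$. Since $u$ has only cuspidal components, \eqref{loops} gives
$$
|\tr(\Theta C_n\Theta C_n)|=\Big|\sum_{x,y}u(x)u(y)C_n(x,y)^2\Big|\les|\langle C_nu,u\rangle|+n^2\les NZ.
$$
Now (i) follows from \eqref{HS} with $\phi'_\pi=\phi_\pi$.

For (ii), let $\Theta$ have the entry $1$ at $(x,sx)$ for each $x\in E$, and $0$ elsewhere. Then
$$
\tr(\Theta C_n\Theta^tC_n)=\sum_{x,y\in E}C_n(x,y)C_n(sx,sy).
$$
We bound the entries of $C_n$ by those of $A_n$ and apply Proposition \ref{rigid} to the images of $E$ and $sE$ in $Y$. Then (ii) follows from \eqref{HS}.
\end{proof}

\begin{thm}\label{thm-space}
There is an absolute constant $\eta>0$ with the following property. If $V$ represents $1$ and $b\le N^\eta$, then only $O(N^{1-\eta})$ classes of lattices $L$ on $V$ with $i(L)\le N^\eta$ are not determined by squares.
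\end{thm}

\begin{proof}
We shall choose $\beta$ first and then $\eta\le\beta$. Suppose that $L\sim L'$, $L^{\square}\not\simeq(L')^{\square}$ and $i(L)\le N^\eta$. By Lemma \ref{same}, we may write $L=gM$ and $L'=g'M'$, where $M,M'\subset\Lambda$ have indices $i\le N^\eta$ and $i'\le N^{5\eta}$. There are $N^{O(\eta)}$ such pairs $(M,M')$. We fix one of them and bound the measure of the set of $g\in\Omega$ for which some $g'$ satisfies
\begin{equation}\label{partner}
gM\sim g'M'\quad\text{and}\quad(gM)^{\square}\not\simeq(g'M')^{\square}.
\end{equation}

First, consider those $g$ for which $g'$ can be chosen close to $g$. Then $g'M'\simeq gM''$ for a lattice $M''$ with $ki'\Lambda\subset M''\subset k^{-1}\Lambda$ and $k\le W^9$. There are $N^{O(\beta)}$ possibilities for $(k,M'')$, and we fix one that occurs. Put $c=4bkii'$, so that $M$ and $M''$ lie between $c\Lambda$ and $c^{-1}\Lambda$. By \eqref{partner}, there are a prime $p\mid c$ and a vector $w\in V_p$ of nonzero square norm which belongs to exactly one of $M_p$ and $M''_p$.

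We may assume that $\ord_pQ(w)\le6\ord_p c$. To see this, note that $w\notin c\Lambda_p$ and that the $p$-part of $2d\Lambda$ divides $c^2$. Hence $2B(w,z)\notin c^3\z_p$ for some $z\in\Lambda_p$. By Hensel's lemma, the values $Q(w+tz)$ with $t\in c^3\z_p$ cover $Q(w)+c^6\z_p$. So, if $Q(w)\in c^6\z_p$, we can replace $w$ by a vector of norm $c^6$ in the same coset of $c\Lambda_p$.

After multiplying $w$ by a unit, we have $Q(w)=n^2$, where $n\mid c^3$ and $n$ has the same prime-to-$p$ part as $c$. Let $\Phi$ be the difference of the characteristic functions of $n^{-1}\widehat M$ and $n^{-1}\widehat{M''}$. It is nonzero at any point of $S(\af)$ whose $p$-component is $w/n$ and whose $q$-components lie in $\Lambda_q$ for $q\ne p$. We take $a=c^4=N^{O(\beta)}$, which is at most $N^{c_0}$ if $\beta$ is small. By Proposition \ref{many}, the function $e_\Phi=e_{M,n}-e_{M'',n}$ has $\ges N$ nonzero typical components. By Lemma \ref{same}(ii), all of them vanish on the set
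$$
E=\{x\in Y_a:xM\sim xM''\}.
$$
Lemma \ref{variance}(i) now gives $\mu(E)\les N^{-1/8}$. Summing over $(k,M'')$, we find that the points $g$ under consideration have measure $\ll N^{-1/8+O(\beta)}$. We fix $\beta$ so small that this is $O(N^{-1/10})$.

Next, consider the remaining $g$. We now take $a=4bii'=N^{O(\eta)}$ and $n=ii'$. Let $E_0$ be the set of $x\in Y_a$ for which $xM\sim x'M'$ for some $x'\in Y_a$ that is not close to $x$. For each $x\in E_0$, choose one such point and call it $sx$. Let $\Pi$ be the set of typical $\pi$ with $e_{M,n}^\pi\ne0$, and let $\phi_\pi$ be this component scaled to a unit vector. Since $\Lambda\subset n^{-1}M$, Proposition \ref{many} gives $J:=|\Pi|\ges N$. By Lemma \ref{same}(ii),
\begin{equation}\label{equal}
e_{M,n}^\pi(x)=e_{M',n}^\pi(sx)\qquad(x\in E_0,\ \pi\in\Pi).
\end{equation}

We show that $s$ is nearly injective. Put $\kappa(x)=\sum_{\pi\in\Pi}|\phi_\pi(x)|^2$, and let $E_1$ be the set of $x\in Y_a$ with $\kappa(x)<J/(2|Y_a|)$. Then
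$$
\sum_{\pi\in\Pi}\Big(\mu(E_1)-\sum_{x\in E_1}|\phi_\pi(x)|^2\Big)\ge\frac{J\mu(E_1)}2.
$$
By the Cauchy--Schwarz inequality and Lemma \ref{variance}(i), we get $\mu(E_1)\les N^{-1/8}$. Suppose that distinct points $x_1,\dots,x_r\in E_0\setminus E_1$ have the same image under $s$. By \eqref{equal}, each $\phi_\pi$ is constant on them. Bessel's inequality for their characteristic function gives $r\kappa(x_1)\le1$, so that $r\les1$. The fibers of $Y_a\to Y$ also have size $\les1$. Hence there is a set $E\subset E_0\setminus E_1$ with $|E_0\setminus E_1|\les|E|$ on which $s$ satisfies the assumptions of Lemma \ref{variance}(ii).

Put $\alpha=\mu(E)$ and assume that $\alpha>0$. If $\sum_{x\in E}|\phi_\pi(x)|^2\ge\alpha/2$, then $e_{M',n}^\pi\ne0$ by \eqref{equal}, and we scale it to a unit vector $\phi'_\pi$. Two applications of Lemma \ref{variance}(i) show that
$$
\sum_{x\in E}|\phi_\pi(x)|^2\ge\frac\alpha2\quad\text{and}\quad\sum_{x\in E}|\phi'_\pi(sx)|^2\ge\frac\alpha2
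$$
for all but $\les N^{3/4}\alpha^{-2}$ members of $\Pi$. Thus either $\alpha\les N^{-1/8}$, or both inequalities hold for at least $J/2$ of them. For these $\pi$, the functions $\phi_\pi$ and $\phi'_\pi\circ s$ are proportional on $E$ by \eqref{equal}, so that
$$
\Big|\sum_{x\in E}\phi'_\pi(sx)\overline{\phi_\pi(x)}\Big|\ge\frac\alpha2.
$$
Lemma \ref{variance}(ii) then gives $J\alpha^2\les NW^{-1/4}$. In either case, $\mu(E_0)\les N^{-\beta/8}$.

Altogether, the set of $g$ satisfying \eqref{partner} has measure $\ll N^{-\beta/8+O(\eta)}$. Each class in $\gen(M)$ corresponds to a subset of $\Omega$ of measure at least $|Y_a|^{-1}$, where $a=4bii'$. Summing over $(M,M')$, we obtain at most $O(N^{1-\beta/8+O(\eta)})$ exceptional classes. It remains to take $\eta$ sufficiently small.
\end{proof}

\begin{thm}\label{thm-main}
There is an absolute constant $\delta>0$ for which the following hold.
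\begin{itemize}
\item[(i)] Let $N>1$ be square free. Every genus of discriminant $N$ contains $N^{1+o(1)}$ classes. For all but $O(N^{1-\delta})$ classes $L$ of discriminant $N$, any lattice $L'$ with $L\sim L'$ is isometric to $L$.
\item[(ii)] There are $X^{2+o(1)}$ classes of discriminant at most $X$ which represent a nonzero square. All but $O(X^{2-\delta})$ of them are determined by squares.
\end{itemize}
\end{thm}

\begin{proof}
If $dL=N$ is square free, then $m=N$ and $b=i(L)=1$ by \eqref{disc}. The genera of discriminant $N$ thus correspond to the definite quaternion algebras whose discriminant divides $N$. There is at least one such algebra, and there are $O(N^\e)$ of them. Each genus has $N^{1+o(1)}$ classes by \eqref{mass}. Lemma \ref{span} gives $L^{\square}=L$, so $V$ represents $1$ and Theorem \ref{thm-space} applies. If $(L')^{\square}\simeq L$, then $L'=(L')^{\square}$, because $L$ is maximal. This proves (i). It also gives the lower bound for the number of classes in (ii).

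For given $m$ and $b$ there are $O(m^\e)$ spaces $V$, and a lattice has $O(i^{2+\e})$ sublattices of index $i$. Hence there are $O((mbi^2)^{1+\e})$ classes with given invariants $m,b,i$. Summing over $mb^2i^2\le X$ gives $O(X^{2+\e})$ classes in total. We may assume that $\eta\le1/4$. The classes with $bi>X^{\eta/2}$ number
$$
\ll X^{2+\e}\sum_{bi>X^{\eta/2}}(bi)^{-2}\ll X^{2-\eta/2+2\e}.
$$
Those with $bi\le X^{\eta/2}$ and $m\le X^{1/2}$ number $O(X^{3/2})$. All other classes satisfy $bi\le(mb)^\eta$. By Theorem \ref{thm-space}, the number of exceptions among them is
$$
\ll X^\e\sum_{mb^2\le X}(mb)^{1-\eta}\ll X^{2-\eta+\e}.
$$
Thus both assertions hold with $\delta=\eta/3$.
\end{proof}

\begin{rmk}
The squares may be replaced by the integers $tn^2$ for any fixed square free $t>0$. If $L^t$ denotes $L$ scaled by $t$, then every square represented by $L^t$ has the form $(tn)^2$, and $r((tn)^2,L^t)=r(tn^2,L)$. Hence, apart from $O_t(X^{2-\delta})$ classes of discriminant at most $X$, the numbers $r(tn^2,L)$ determine the lattice generated by the vectors of these norms.
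\end{rmk}

\begin{exam}\label{family}
We prove the lower bound in \eqref{main} by a piecewise linear bijection, a device also used in \cite{ko1}. Let $u,h,v$ be integers such that
$$
27<3h<u<v,\qquad u\equiv v\equiv1\pmod3,
$$
and such that $\Delta=4uv-9h^2$ is square free. Define
$$
L_\pm=\{(x,y,w)\in\z^3:w\equiv x\pm y\ (\mathrm{mod}\ 3)\},\qquad Q=ux^2+3hxy+vy^2+3w^2.
$$
Then $dL_\pm=27\Delta$. Since $Q\equiv x^2+y^2\pmod3$, every vector of square norm satisfies $3\mid xy$. On the vectors with $3\mid xy$, consider the map which fixes $(x,y,w)$ if $3\mid y$ and sends it to $(x,y,-w)$ otherwise. It preserves $Q$ and interchanges the vectors of $L_+$ with those of $L_-$. Hence $L_+\sim L_-$.

The vectors $(1,0,1)$, $(1,0,4)$ and $(0,1,\pm1)$ generate $L_\pm$, and their norms are congruent to $1$ modulo $3$. Therefore $L_\pm^{\square}=L_\pm$ by Lemma \ref{span}. The minimal vectors of both lattices are $(0,0,\pm3)$. So an isometry from $L_+$ to $L_-$ would act on $w$ by a sign, and on $(x,y)$ by an automorphism of the reduced form $ux^2+3hxy+vy^2$. The only such automorphisms are $\pm1$. The image of $L_+$ would then be defined by $w\equiv x+y$ or by $w\equiv-x-y\pmod3$, and neither lattice is $L_-$. Thus $L_+$ is not determined by squares. The same argument shows that the class of $L_+$ determines $(u,h,v)$.

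Now put $R=\sqrt X/36$, and let $3h$, $u$, $v$ range over $[R,2R)$, $[2R,3R)$, $[3R,4R)$, respectively, subject to the congruences above. Then $dL_+\le X$. For a prime $p\le R^{1/2}$, there are $O(R^3/p^2)$ triples with $p^2\mid\Delta$. Each value of $\Delta$ occurs $O(R^{1+\e})$ times, so all larger primes together exclude $O(R^{5/2+\e})$ triples. Since no square of a prime divides all values of $\Delta$, a positive proportion of the triples give a square free value. Therefore $\mathcal E(X)\gg X^{3/2}$.
\end{exam}

\begin{rmk}
We do not know the true order of $\mathcal E(X)$, nor whether there are infinitely many exceptions of square free discriminant. The pair from \cite{ko2} quoted in the introduction is such an exception, of discriminant $26$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{al} N. Anantharaman and E. Le Masson, {\em Quantum ergodicity on large regular graphs}, Duke Math. J. \textbf{164} (2015), 723--765.

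\bibitem{an} A. N. Andrianov, {\em Quadratic forms and Hecke operators}, Springer, 1987.

\bibitem{bll} S. Brooks, E. Le Masson and E. Lindenstrauss, {\em Quantum ergodicity and averaging operators on the sphere}, arXiv:1505.03887.

\bibitem{cst} L. Cai, J. Shu and Y. Tian, {\em Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory \textbf{8} (2014), 2523--2572.

\bibitem{cg} I. Chevyrev and S. D. Galbraith, {\em Constructing supersingular elliptic curves with a given endomorphism ring}, arXiv:1301.6875.

\bibitem{cl} S. Cooper and H. Y. Lam, {\em On the diophantine equation $n^2=x^2+by^2+cz^2$}, J. Number Theory \textbf{133} (2013), 719--737.

\bibitem{chh} M. Cowling, U. Haagerup and R. Howe, {\em Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem{di} J.-M. Deshouillers and H. Iwaniec, {\em Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. \textbf{70} (1982), 219--288.

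\bibitem{emmv} M. Einsiedler, G. Margulis, A. Mohammadi and A. Venkatesh, {\em Effective equidistribution and property $(\tau)$}, J. Amer. Math. Soc. \textbf{33} (2020), 223--289.

\bibitem{gl} E. Z. Goren and J. R. Love, {\em On elements of prescribed norm in maximal orders of a quaternion algebra}, arXiv:2307.16828.

\bibitem{hl} J. Hoffstein and P. Lockhart, {\em Coefficients of Maass forms and the Siegel zero}, with an appendix by D. Goldfeld, J. Hoffstein and D. Lieman, Ann. of Math. \textbf{140} (1994), 161--181.

\bibitem{jl} H. Jacquet and R. P. Langlands, {\em Automorphic forms on $GL(2)$}, Lecture Notes in Math. \textbf{114}, Springer, 1970.

\bibitem{ko1} K. Kim and B.-K. Oh, {\em The number of representations of squares by integral ternary quadratic forms}, J. Number Theory \textbf{180} (2017), 629--642.

\bibitem{ko2} K. Kim and B.-K. Oh, {\em The number of representations of squares by integral ternary quadratic forms (II)}, arXiv:1604.08719.

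\bibitem{ko3} K. Kim and B.-K. Oh, {\em Quadratic forms with a strong regularity property on the representations of squares}, arXiv:1909.01833.

\bibitem{ki} Y. Kitaoka, {\em Arithmetic of quadratic forms}, Cambridge University Press, 1993.

\bibitem{mw} K. Martin and J. Wiebe, {\em Zeroes of quaternionic modular forms and central $L$-values}, arXiv:2001.03242.

\bibitem{ma} S. Mayo, {\em Automorphisms of the supersingular isogeny graph}, arXiv:2305.08158.

\bibitem{mv} P. Michel and A. Venkatesh, {\em Heegner points and non-vanishing of Rankin/Selberg $L$-functions}, Clay Math. Proc. \textbf{7} (2007), 169--183.

\bibitem{ne} P. D. Nelson, {\em Quantum variance on quaternion algebras, I}, arXiv:1601.02526.

\bibitem{om} O. T. O'Meara, {\em Introduction to quadratic forms}, Springer, 1963.

\bibitem{ri} K. A. Ribet, {\em Galois representations attached to eigenforms with Nebentypus}, Lecture Notes in Math. \textbf{601}, Springer, 1977, 17--51.

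\bibitem{s} A. Schiemann, {\em Ternary positive definite quadratic forms are determined by their theta series}, Math. Ann. \textbf{308} (1997), 507--517.

\bibitem{v} J. Voight, {\em Quaternion algebras}, Graduate Texts in Math. \textbf{288}, Springer, 2021.

\bibitem{wa} J.-L. Waldspurger, {\em Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. \textbf{54} (1985), 173--242.

\bibitem{wo} S. Wolpert, {\em The eigenvalue spectrum as moduli for flat tori}, Trans. Amer. Math. Soc. \textbf{244} (1978), 313--321.

\end{thebibliography}

\end{document}
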